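\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Pro}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}
\title{The asymptotic centers of the Banach--Mazur compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a centrally symmetric convex body with enough symmetries. We prove that some centrally symmetric body $L$ lies at Banach--Mazur distance
$$d(K,L)\ge c\sqrt n\; d(K,B_2^n)^{1/20}$$
from $K$, with $c>0$ absolute. Within this class the Euclidean ball is therefore, up to bounded distance, the \emph{only} asymptotic center of the Banach--Mazur compactum. This answers a question of Pe\l czy\'nski for such bodies. Without symmetries the answer is negative, by an example of Bourgain and Szarek.

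We also show that \emph{every} asymptotic center has a section and a projection of proportional dimension at bounded distance from a Euclidean ball. Both results come from comparing a simplex of maximal volume inside $K$ with a random polytope.
\end{abstract}

\maketitle

\section{Introduction}

Ellipsoids owe much of their role in convex geometry to John's theorem, by which they approximate every centrally symmetric convex body in $\R^n$ within a factor $\sqrt n$. It is natural to ask which other bodies could play this role.

In what follows, a \emph{body} is a compact convex set $K=-K$ in $\R^n$ with non-empty interior, and $K^\circ$ is its polar. The letters $c,C$ denote positive absolute constants, which may change from line to line. The Banach--Mazur distance between two bodies is
$$d(K,L):=\min\{\lambda : TK\subset L\subset \lambda TK \text{ for some } T\in GL(n)\},$$
and we define the eccentricity of $K$ as
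$$\ecc(K):=\max_L d(K,L),$$
the maximum being over all bodies $L\subset \R^n$. Note that $\ecc(K^\circ)=\ecc(K)$.

John's theorem gives $\ecc(B_2^n)=\sqrt n$. Gluskin \cite{Gl} found pairs of bodies at distance at least $cn$, so
\begin{equation}\label{gluskin}
\ecc(K)\ge c\sqrt n
\end{equation}
for every $K$. A sequence of bodies $K_n\subset\R^n$ with $\ecc(K_n)=O(\sqrt n)$ is called an \emph{asymptotic center}. The next question goes back to Pe\l czy\'nski \cite{Pe}; see also \cite[Section 3.2]{LS}.

\begin{problem}\label{problem0}
If $(K_n)$ is an asymptotic center, must $d(K_n,B_2^n)$ be bounded?
\end{problem}

Bourgain and Szarek \cite{BS} gave a counterexample: the direct sum of a Euclidean ball and a cross-polytope, each of dimension proportional to $n$. This body has two very different summands, whereas the classical bodies have no distinguished subspaces. Recall that $K$ has \emph{enough symmetries} if the only linear maps commuting with all the linear symmetries of $K$ are the multiples of the identity. Examples include the unit balls of $\ell_p^n$, of all spaces with a $1$-symmetric basis and of all unitarily invariant matrix norms. The example in \cite{BS} leaves open the following form of the question.

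\begin{problem}\label{problem1}
Is the answer to Problem~\ref{problem0} positive for bodies with enough symmetries?
\end{problem}

Most of the work in this direction concerns the cube or, equivalently, the cross-polytope. Szarek \cite{Sz90} showed that $\ecc(B_1^n)\ge c\sqrt n\log n$. Up to logarithmic factors, Tikhomirov \cite{Ti} raised the bound to $n^{5/9}$ and Friedland \cite{Fr} to $n^{5/8}$; see also \cite{FNY} and its references. These estimates extend to bodies close enough to $B_1^n$ or $B_\infty^n$. As far as we know, Problem~\ref{problem1} was open even for $B_p^n$ with a fixed $p\ne 2$ near $2$.

We solve it, with a polynomial estimate.

\begin{theorem}\label{main}
Let $K\subset\R^n$ be a body with enough symmetries. Then
\begin{equation}\label{mainbound}
c\sqrt n\; d(K,B_2^n)^{1/20}\le \ecc(K)\le \sqrt n\; d(K,B_2^n).
\end{equation}
In particular, a sequence of such bodies is an asymptotic center if and only if its distance to the Euclidean ball is bounded.
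\end{theorem}

The upper bound is just John's theorem and the triangle inequality. We do not claim that the exponent $1/20$ is optimal, and for the cube the works above give more. The content of \eqref{mainbound} is that it covers the whole class and loses no logarithmic factor in $n$.

For arbitrary bodies, we prove that a large Euclidean part, as in the Bourgain--Szarek example, is always present.

\begin{theorem}\label{structure}
Let $K\subset\R^n$ be a body with $\ecc(K)\le\Lambda\sqrt n$, where $\Lambda\ge1$. Then $K$ has a central section and an orthogonal projection, each of dimension at least $cn/\Lambda^{5/2}$, whose distances to the Euclidean ball are at most $C\Lambda^{10}$.
\end{theorem}

Both theorems follow from one probabilistic statement, applied first to $K$ and then to $K^\circ$. To formulate it we need some notation. We write $|\cdot|$ for the Euclidean norm, $P_F$ for the orthogonal projection onto $F$, and $N(A,B)$ for the least number of translates of $B$ that cover $A$. For $\kappa\ge1$, we call a body $K$ \emph{$\kappa$-regular} if
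\begin{itemize}
\item $N(K,tB_2^n)\le\exp(n\,t^{-5/3})$ for every $t\ge1$,
\item $N(B_2^n,\kappa K)\le e^n$.
\end{itemize}
By a theorem of Pisier, every body has a $C$-regular linear image. Finally, set
$$r_k(K):=\min_{\dim F=k}\ \max_{x\in K}|P_Fx|.$$

\begin{theorem}\label{random}
There are absolute constants $C_0,c_0>0$ with the following property. Let $K\subset\R^n$ be $\kappa$-regular, let $1\le k\le n/160$, and suppose that
\begin{equation}\label{hyp}
r_k(K)\ge C_0\,(n/k)^{16/5}.
\end{equation}
Let $X_1,\dots,X_{3n}$ be independent standard Gaussian vectors in $\R^n$ and let $L=\conv(\pm X_1,\dots,\pm X_{3n})$. Then, with probability greater than $1-e^{-n}$,
\begin{equation}\label{concl}
d(K,L)\ge\frac{c_0}{\kappa}\,\sqrt n\,\Big(\frac nk\Big)^{2/5}.
\end{equation}
\end{theorem}

Our argument has some resemblance to the scheme used by Galicer, Merzbacher and Pinasco \cite{GMP} to enclose a convex body in a small simplex. They put the body in a good position, inscribe a large simplex with a vertex at the origin, relate its volume to its heights, and pass to the polar. Here the simplex serves a different purpose. Under \eqref{hyp}, a simplex of maximal volume in $K$ has \emph{all its heights large}. A map sending $K$ into $L$ is then almost determined by rough information on the images of the vertices, so there are few such maps to consider (Proposition~\ref{simplex}). Each of them behaves like a square Gaussian matrix and nearly collapses a subspace, along which the image of $K$ is too thin to capture the vertices of $L$ (Proposition~\ref{fixed}).

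Several ingredients are borrowed. The polytope $L$ is Gluskin's \cite{Gl}. The use of the small singular values of a square Gaussian matrix in this context is due to Szarek \cite{Sz90}. The rounding of the vertices is Maurey's empirical method, and sparse approximations are also central in \cite{Ti,Fr}. Those arguments rely on the coordinates of the cross-polytope. We replace the coordinates by the maximal simplex and by estimates in the trace norm, which make sense for any body.

Section~\ref{sec2} contains the proof of Theorem~\ref{random}. Theorems~\ref{main} and~\ref{structure} are deduced in Section~\ref{deduction}. In Section~\ref{sec3} we obtain a better exponent for $\ell_p^n$ and the Schatten classes.

\section{A comparison with a random polytope}\label{sec2}

For a matrix $M$ we denote by $s_1(M)\ge s_2(M)\ge\cdots$ its singular values, and by $\|M\|$, $\|M\|_{\HS}$ and $\|M\|_*$ its operator, Hilbert--Schmidt and trace norms. We will use the inequalities
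$$\|MM'\|_*\le\|M\|\,\|M'\|_*,\qquad \|MM'\|_*\le\|M\|_{\HS}\|M'\|_{\HS}.$$
We write $x\otimes y$ for $xy^{T}$. Let $\Gamma$ be the $n\times 3n$ matrix with columns $X_j$, so that $L=\Gamma B_1^{3n}$. The usual bound for the norm of a Gaussian matrix \cite[Section 7.3]{Ve} gives
\begin{equation}\label{norm}
\Pro\{\|\Gamma\|>5\sqrt n\}\le 2e^{-2n}.
\end{equation}

If $K$ is $\kappa$-regular and $t=(2n)^{3/5}$, then $N(K,tB_2^n)<2$. By symmetry,
\begin{equation}\label{radius}
K\subset(2n)^{3/5}B_2^n.
\end{equation}
Hence \eqref{hyp}, with $C_0\ge2$, forces
\begin{equation}\label{large}
k\ge n^{13/16}\qquad\text{and}\qquad n\ge \tfrac12 C_0^{5/3}.
\end{equation}
In particular, by increasing $C_0$ we may assume that $n$ exceeds any given absolute constant.

The first proposition says that the maps sending $K$ into $L$ can be described by a short list, which does not depend on $\Gamma$.

\begin{proposition}\label{simplex}
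Let $\varepsilon>0$ and let $K$ be a $\kappa$-regular body satisfying \eqref{hyp}, with $C_0$ large enough in terms of $\varepsilon$. There are a subspace $H\subset\R^n$ of codimension $k-1$ and a set $\mathcal A$ of at most $e^{\varepsilon k^2}$ matrices of size $3n\times n$ with the following property. Whenever $\|\Gamma\|\le5\sqrt n$ and $TK\subset\Gamma B_1^{3n}$, some $A\in\mathcal A$ satisfies
$$\|TP_H-\Gamma A\|_{\HS}\le k^2/n^{3/2}.$$
\end{proposition}

\begin{proof}
Let $q=n-k+1$ and choose $u_1,\dots,u_q\in K$ maximizing the $q$-dimensional volume of the simplex $\conv(0,u_1,\dots,u_q)$. Let $H$ be their span, and let $H_i$ be the span of all of them except $u_i$. When the other vertices are fixed, the volume is proportional to the height $|P_{H_i^\perp}u_i|$. Since $\dim H_i^\perp=k$, maximality gives
$$|P_{H_i^\perp}u_i|=\max_{x\in K}|P_{H_i^\perp}x|\ge r_k(K).$$
The vectors $u_i^*\in H$ biorthogonal to the $u_i$ have lengths equal to the reciprocals of these heights. Thus
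$$P_H=\sum_{i=1}^q u_i\otimes u_i^*,\qquad |u_i^*|\le 1/r_k(K).$$

Let $\delta\in(0,1)$, to be chosen in terms of $\varepsilon$, and put $s=\lfloor\delta n(k/n)^{12/5}\rfloor$. By \eqref{large} we have $\delta n(k/n)^{12/5}\ge\delta n^{11/20}\ge1$ once $C_0$ is large, so $s\ge\frac12\delta n(k/n)^{12/5}$. Let $\mathcal S$ be the set of averages of $s$ vectors taken, with repetitions, from $\{0,\pm e_1,\dots,\pm e_{3n}\}$, and define
$$\mathcal A:=\Big\{\sum_{i=1}^q b_i\otimes u_i^*: b_1,\dots,b_q\in\mathcal S\Big\}.$$
We have $\#\mathcal S\le\binom{6n+s}{s}\le(7en/s)^s$, and $x\log(7e/x)\le Cx^{5/6}$ on $(0,1]$. Therefore
$$\log\#\mathcal A\le Cn^2(s/n)^{5/6}\le C\delta^{5/6}k^2.$$
Fix $\delta$ so that this is at most $\varepsilon k^2$.

Given $\Gamma$ and $T$, write $Tu_i=\Gamma a_i$ with $a_i\in B_1^{3n}$. Each $a_i$ is the mean of a random vector with values in $\{0,\pm e_1,\dots,\pm e_{3n}\}$. Let $b_i\in\mathcal S$ be the average of $s$ independent copies of this vector, chosen independently for different $i$. The columns of $\Gamma$ have length at most $5\sqrt n$, so $\EE|\Gamma(a_i-b_i)|^2\le 25n/s$. For $A=\sum_i b_i\otimes u_i^*$, independence gives
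\begin{align*}
\EE\|TP_H-\Gamma A\|_{\HS}^2&=\sum_{i=1}^q\EE|\Gamma(a_i-b_i)|^2\,|u_i^*|^2\\
&\le\frac{25n^2}{s\,r_k(K)^2}\le\frac{50}{\delta C_0^2}\cdot\frac{k^4}{n^3}.
\end{align*}
If $C_0^2\ge 50/\delta$, some outcome $A$ is as required.
\end{proof}

The second proposition deals with a single matrix of the list. For a $\kappa$-regular body $K$ put
\begin{equation}\label{rho}
\rho:=2(3n/k)^{3/5},\qquad D:=2K\cap\rho B_2^n.
\end{equation}
Since $N(K,\frac\rho2B_2^n)\le e^{k/3}$, we can fix a set $\mathcal Z\subset K$ of at most $e^{k/3}$ points such that every point of $K$ is within distance $\rho$ of $\mathcal Z$. Thus $K\subset\mathcal Z+D$.

\begin{proposition}\label{fixed}
There are absolute constants $C_1,c_1>0$ such that the following holds. Let $K$ be $\kappa$-regular and $1\le k\le n/160$. Let $A$ be a fixed $3n\times n$ matrix and $\sigma=s_{\lfloor n/2\rfloor}(A)$. With probability at least $1-C_1e^{-c_1k^2}$, there is a subspace $W\subset\R^n$ such that:
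\begin{enumerate}
\item[(i)] $\|P_W\Gamma AY\|_*\le C_1\sigma\rho k^2/\sqrt n$ for every $n\times3n$ matrix $Y$ with columns in $D$;
\item[(ii)] for every $n\times 3n$ matrix $Z$ with columns in $\mathcal Z$, there is an orthogonal projection $\Pi$ of $\R^{3n}$ with $Z\Pi=0$ and $\|P_W\Gamma\Pi\|_*\ge10k\sqrt n$;
\item[(iii)] if $\|\Gamma\|\le5\sqrt n$, then $s_j(\Gamma A)\ge\sigma\sqrt n/8$ for every $j\le n/100$.
\end{enumerate}
\end{proposition}

Its proof uses three facts on random matrices. The first one is due to Szarek \cite[Theorem 1.2]{Sz91}.

\begin{theorem}[Szarek]\label{szarek}
Let $G$ be an $m\times m$ standard Gaussian matrix and $1\le\ell\le m/2$. With probability at least $1-Ce^{-c\ell^2}$, the $\ell$ smallest singular values of $G$ are at most $C\ell/\sqrt m$.
\end{theorem}

\begin{lemma}\label{trace}
Let $G$ be an $a\times b$ standard Gaussian matrix with $a\le b$. Then
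$$\EE\|G\|_*\ge a\sqrt{b/3}\qquad\text{and}\qquad\Pro\{\|G\|_*<a\sqrt b/4\}\le e^{-ab/20}.$$
\end{lemma}

\begin{proof}
We have $\EE\sum_i s_i(G)^2=ab$ and $\EE\sum_i s_i(G)^4=ab(a+b+1)\le3ab^2$. H\"older's inequality gives $ab\le(\EE\|G\|_*)^{2/3}(3ab^2)^{1/3}$, which is the first claim. The trace norm is $\sqrt a$-Lipschitz with respect to $\|\cdot\|_{\HS}$. The second claim follows from Gaussian concentration, since $\frac12(\frac1{\sqrt3}-\frac14)^2>\frac1{20}$.
\end{proof}

\begin{lemma}\label{frame}
Let $K$ be $\kappa$-regular, $1\le k\le n/160$, $\ell=40k$ and $m=\lceil n/2\rceil$. Let $S$ be a fixed $m\times n$ matrix, and let $Q$ be uniformly distributed among the $\ell\times m$ matrices with orthonormal rows. With probability at least $1-Ce^{-ck^2}$,
$$\|QSY\|_*\le C\|S\|\rho k$$
for every $n\times3n$ matrix $Y$ with columns in $D$.
\end{lemma}

\begin{proof}
We may assume $\|S\|=1$. Let $w(D)=\EE\max_{y\in D}\langle X_1,y\rangle$ be the Gaussian width of $D$. Regularity gives $\log N(D,tB_2^n)\le n(t/2)^{-5/3}$ for $t\ge2$. It follows that $N(D,tB_2^n)\le e^n(6/t)^n$ for $t<2$. By Dudley's inequality,
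$$w(D)\le C\int_0^\rho\sqrt{\log N(D,tB_2^n)}\,dt\le C\sqrt n\,\rho^{1/6}\le C\rho\sqrt k.$$
Since $S$ is a contraction, $w(SD)\le w(D)$ and $SD\subset\rho B_2^m$. Milman's bound on the diameter of a random projection \cite[Section 7.7]{Ve} yields
$$\EE\max_{y\in D}|QSy|\le C\,\frac{w(SD)+\rho\sqrt\ell}{\sqrt m}\le C\rho\sqrt{k/n}.$$

Set $\varphi(Q)=\max_Y\|QSY\|_*$. The matrix $QSY$ has rank at most $\ell$ and has $3n$ columns, so
$$\EE\varphi\le\sqrt{3n\ell}\;\EE\max_{y\in D}|QSy|\le C\rho k.$$
Moreover $\|SY\|_{\HS}\le\rho\sqrt{3n}$, so $\varphi$ is $\rho\sqrt{3n}$-Lipschitz with respect to $\|\cdot\|_{\HS}$. Concentration on the Stiefel manifold \cite[Chapter 6]{MS} gives
$$\Pro\{\varphi>\EE\varphi+t\}\le C\exp\Big(-\frac{cmt^2}{3n\rho^2}\Big),$$
and we take $t=\rho k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Let $n'=\lfloor n/2\rfloor$, $m=n-n'$ and $\ell=40k\le m/2$. Write $A=\sum_{i=1}^n s_i(A)f_i\otimes h_i$, with $(f_i)$ orthonormal in $\R^{3n}$ and $(h_i)$ orthonormal in $\R^n$. Let $F$ be the span of the $f_i$. The matrices
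$$G_0=[\Gamma f_1,\dots,\Gamma f_{n'}],\qquad G_1=[\Gamma f_{n'+1},\dots,\Gamma f_n]$$
and the restriction of $\Gamma$ to $F^\perp$ are independent and standard Gaussian.

We begin with (iii). By Lemma~\ref{trace}, $\|G_0\|_*\ge n'\sqrt n/4$ except with probability $e^{-nn'/20}$. If also $\|\Gamma\|\le5\sqrt n$, then $\|G_0\|\le 5\sqrt n$, and so at least $n'/40\ge n/100$ singular values of $G_0$ are at least $\sqrt n/8$. Restricting $\Gamma A$ to the span of $h_1,\dots,h_{n'}$ shows that $s_j(\Gamma A)\ge\sigma s_j(G_0)$. This gives (iii).

Next we define $W$. Let $V$ be the orthogonal complement of the range of $G_0$, which almost surely has dimension $m$. Given $G_0$, the map $P_VG_1:\R^m\to V$ is an $m\times m$ standard Gaussian matrix. Let $W\subset V$ and $W_1\subset\R^m$ be its left and right singular subspaces for the $\ell$ smallest singular values. By Theorem~\ref{szarek},
$$\|P_WG_1\|\le Ck/\sqrt n$$
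except with probability $Ce^{-ck^2}$.

By rotation invariance, $W_1$ is uniformly distributed. Hence the matrix $Q$ whose rows are a random orthonormal basis of $W_1$ is distributed as in Lemma~\ref{frame}. Consider the deterministic matrix $S=\sum_{i>n'}s_i(A)\,e_{i-n'}\otimes h_i$, which has norm at most $\sigma$. Since $P_WG_0=0$ and $P_WG_1=P_WG_1Q^TQ$, we have
$$P_W\Gamma A=P_WG_1S=(P_WG_1Q^T)\,QS.$$
Therefore $\|P_W\Gamma AY\|_*\le\|P_WG_1\|\,\|QSY\|_*$, and (i) follows from Lemma~\ref{frame}.

Finally, fix $Z$. The subspace $F^\perp\cap\ker Z$ of $\R^{3n}$ has dimension at least $n$. Let $\Pi$ be the orthogonal projection onto an $n$-dimensional subspace of it, chosen in terms of $A$ and $Z$ only. As $W$ depends only on $G_0$ and $G_1$, it is independent of $\Gamma\Pi$. So $P_W\Gamma\Pi$, viewed as a map from the range of $\Pi$ to $W$, is an $\ell\times n$ standard Gaussian matrix. By Lemma~\ref{trace}, its trace norm is at least $10k\sqrt n$ except with probability $e^{-2kn}$. There are at most $(e^{k/3})^{3n}=e^{kn}$ matrices $Z$, so (ii) fails with probability at most $e^{-kn}$.

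Each of the exceptional probabilities above is at most $Ce^{-ck^2}$, which proves the proposition.
\end{proof}

To control the number $\sigma$ we need one more estimate, obtained by comparing volumes.

\begin{lemma}\label{volume}
Let $K$ be $\kappa$-regular, $n\ge200$ and $j=\lfloor n/200\rfloor$. If $\|\Gamma\|\le5\sqrt n$ and $TK\subset L$, then $s_j(T)\le C\kappa$.
\end{lemma}

\begin{proof}
Let $U$ be spanned by the first $j$ left singular vectors of $T$. Then $P_UTB_2^n$ contains a ball of $U$ of radius $s_j(T)$, and it is covered by $e^n$ translates of $\kappa P_UL$. By Carath\'eodory's theorem, $P_UL$ is the union of the sets $\conv(\pm P_UX_i:i\in I)$ with $\#I=j$. By Hadamard's inequality, each of these has volume at most $(10\sqrt n)^j/j!$. Hence
$$s_j(T)^j\,\vol(B_2^j)\le e^n\kappa^j\,2^{3n}\,\frac{(10\sqrt n)^j}{j!}.$$
Since $\vol(B_2^j)\ge(2/\sqrt j)^j$, $j!\ge(j/e)^j$ and $n/j\le400$, the claim follows.
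\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{random}]
Take $H$ and $\mathcal A$ from Proposition~\ref{simplex}, with $\varepsilon=c_1/2$. Consider the event that $\Gamma$ has rank $n$, that $\|\Gamma\|\le5\sqrt n$, and that the conclusion of Proposition~\ref{fixed} holds for every $A\in\mathcal A$. By \eqref{norm} and \eqref{large}, for $C_0$ large this event fails with probability at most
$$2e^{-2n}+C_1e^{-c_1k^2/2}<e^{-n}.$$
Fix $\Gamma$ in this event and suppose that $TK\subset L\subset\lambda TK$.

Choose $A\in\mathcal A$ such that
\begin{equation}\label{decomp}
T=\Gamma A+\Delta+TP_{H^\perp},\qquad\|\Delta\|_{\HS}\le k^2/n^{3/2},
\end{equation}
and let $\sigma$ and $W$ correspond to $A$. With $j=\lfloor n/200\rfloor$, property (iii) and Lemma~\ref{volume} give
$$\frac{\sigma\sqrt n}8\le s_{2j}(\Gamma A)\le s_j(TP_H)+s_j(\Delta)\le C\kappa+\frac{\|\Delta\|_{\HS}}{\sqrt j}\le C\kappa.$$
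Thus
\begin{equation}\label{sigma}
\sigma\le C\kappa/\sqrt n.
\end{equation}

Every column of $\Gamma$ lies in $\lambda TK\subset\lambda T(\mathcal Z+D)$. Hence $\Gamma=\lambda T(Z+Y)$, where $Z$ has columns in $\mathcal Z$ and $Y$ has columns in $D$. With $\Pi$ as in (ii), we get
$$\Gamma\Pi=\lambda TY\Pi.$$
Let $P$ be the orthogonal projection onto $W\cap(TH^\perp)^\perp$. It annihilates the last term of \eqref{decomp}, so
\begin{equation}\label{identity}
P\Gamma\Pi=\lambda P(\Gamma A+\Delta)Y\Pi.
\end{equation}

We compare the trace norms of the two sides. The projection $P_W-P$ has rank less than $k$, so (ii) yields
$$\|P\Gamma\Pi\|_*\ge\|P_W\Gamma\Pi\|_*-k\|\Gamma\|\ge5k\sqrt n.$$
On the other hand, by (i), \eqref{decomp} and \eqref{sigma},
$$\|P(\Gamma A+\Delta)Y\Pi\|_*\le\|P_W\Gamma AY\|_*+\|\Delta\|_{\HS}\,\rho\sqrt{3n}\le C\kappa\rho\,\frac{k^2}n.$$
Inserting both bounds in \eqref{identity} gives $\lambda\ge cn^{3/2}/(\kappa\rho k)$. By the definition \eqref{rho} of $\rho$, this is \eqref{concl}.
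\end{proof}

\subsection{Deduction of Theorems~\ref{main} and~\ref{structure}}\label{deduction}

We use Theorem~\ref{random} in the following contrapositive form.

\begin{lemma}\label{contra}
Let $K$ be $\kappa$-regular with $\ecc(K)\le\Lambda\sqrt n$, where $\Lambda\ge1$. There is an integer $1\le k\le n$ such that
$$k\ge\frac{cn}{(\kappa\Lambda)^{5/2}}\qquad\text{and}\qquad r_k(K)\le C(\kappa\Lambda)^8.$$
\end{lemma}

\begin{proof}
Put $\theta=(C_2\kappa\Lambda)^{5/2}$, where $C_2=\max\{8,2/c_0\}$, so that $\theta\ge160$. If $n<\theta$, then $k=1$ works by \eqref{radius}. Otherwise take $k=\lfloor n/\theta\rfloor$, so that $\theta\le n/k\le2\theta$. The right-hand side of \eqref{concl} is then at least $2\Lambda\sqrt n$, and no body $L$ satisfies \eqref{concl}. Therefore \eqref{hyp} fails, and $r_k(K)<C_0(2\theta)^{16/5}$.
\end{proof}

For an arbitrary body we work in Pisier's position. The statement below is the case $\alpha=3/5$ of \cite[Theorem 7.13 and Corollaries 7.15, 7.16]{Pi}.

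\begin{theorem}[Pisier]\label{pisier}
Every body in $\R^n$ has a linear image $K$ such that
$$N(K,tB_2^n),\ N(B_2^n,tK)\le\exp(Cn\,t^{-5/3})\qquad\text{for all }t\ge1,$$
and such that for every $1\le j\le n$ there is a subspace $F$ of codimension less than $j$ with $P_FK\supset c(j/n)^{3/5}P_FB_2^n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{structure}]
The statement is invariant under linear maps. So we may put $K$ in the position of Theorem~\ref{pisier} and rescale it by an absolute constant to make it $C$-regular. By Lemma~\ref{contra}, there is a subspace $F_1$ of dimension $k\ge cn/\Lambda^{5/2}$ with $P_{F_1}K\subset C\Lambda^8B_2^n$.

Let $F_2$ be given by Theorem~\ref{pisier} for $j=\lceil k/2\rceil$. Then $F=F_1\cap F_2$ has dimension at least $k/2$, and
$$c\Lambda^{-3/2}P_FB_2^n\subset P_FK\subset C\Lambda^8P_FB_2^n.$$
This is the required projection. Since $\ecc(K^\circ)=\ecc(K)$, the body $K^\circ$ also has such a projection, and its polar is the required section of $K$.
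\end{proof}

Now suppose that $K$ has enough symmetries. After a linear change of variables, its symmetry group $\mathcal G$ consists of orthogonal maps, and the only $\mathcal G$-invariant ellipsoids are balls. Write
$$d=d(K,B_2^n),\qquad R(K)=\max_{x\in K}|x|,$$
and let $M(K)$ be the average over the unit sphere of the norm with unit ball $K$. The $\ell$-ellipsoid of $K$ is unique and hence $\mathcal G$-invariant, so $K$ is in $\ell$-position up to scaling. The estimate of Figiel, Tomczak-Jaegermann and Pisier \cite[Chapters 2 and 3]{Pi} then reads
\begin{equation}\label{mm}
M(K)M(K^\circ)\le C\log(2d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Lambda=\max\{1,\ecc(K)/\sqrt n\}$. By \eqref{gluskin} we have $\ecc(K)\ge c\Lambda\sqrt n$, so it suffices to show that $\Lambda\ge cd^{1/20}$.

Sudakov's inequality and its dual \cite[Chapter 4]{AGM} state that
$$\log N(K,tB_2^n)\le \frac{CnM(K^\circ)^2}{t^2},\qquad\log N(B_2^n,tK)\le \frac{CnM(K)^2}{t^2}.$$
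Together with \eqref{mm}, they show that $K/(CM(K^\circ))$ is $\kappa$-regular with $\kappa=C\log(2d)$. By Lemma~\ref{contra}, there is a subspace $F$ of dimension $k\ge cn/(\kappa\Lambda)^{5/2}$ such that
$$|P_Fx|\le CM(K^\circ)(\kappa\Lambda)^8\qquad\text{for all }x\in K.$$

The average of $g^TP_Fg$ over $g\in\mathcal G$ commutes with $\mathcal G$ and has trace $k$, so it equals $\frac kn\mathrm{Id}$. Consequently $\frac kn|x|^2=\int_{\mathcal G}|P_Fgx|^2\,dg$ for all $x$. Since $gK=K$ for $g\in\mathcal G$, we obtain
\begin{equation}\label{outer}
R(K)\le CM(K^\circ)(\kappa\Lambda)^{37/4}.
\end{equation}

The polar body has the same symmetries, the same eccentricity and the same distance to the ball. Hence also $R(K^\circ)\le CM(K)(\kappa\Lambda)^{37/4}$. Multiplying the two bounds and using \eqref{mm},
$$d\le R(K)R(K^\circ)\le C(\log 2d)^{39/2}\Lambda^{37/2}.$$
As $37/2<20$, this gives $\Lambda\ge cd^{1/20}$.
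\end{proof}

\section{The case of $\ell_p^n$ and of the Schatten classes}\label{sec3}

For many classical bodies, only one of $K$ and $K^\circ$ has circumradius much larger than its mean width. In that situation \eqref{outer} alone gives a better exponent.

\begin{example}[The unit balls of $\ell_p^n$]\label{lp}
For all $n\ge 1$ and $1\le p\le\infty$,
$$\ecc(B_p^n)\ge c\,n^{\frac12+\frac1{10}\left|\frac1p-\frac12\right|}.$$
In particular, $(B_{p_n}^n)$ is an asymptotic center if and only if $|\frac1{p_n}-\frac12|=O(1/\log n)$.
\end{example}

\begin{proof}
By duality we may assume $p\le2$. Let $K=B_p^n$, so that $d=n^{1/p-1/2}$ and $R(K)=1$. The inequality $\|x\|_p\ge n^{1/p-1}\|x\|_1$ gives $M(K)\ge cd$. By \eqref{mm}, $M(K^\circ)\le C\log(2d)/d$, and \eqref{outer} becomes
$$d\le C(\log2d)^{41/4}\Lambda^{37/4}.$$
Hence $\Lambda\ge cd^{1/10}$. The last assertion follows from this and the upper bound in \eqref{mainbound}.
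\end{proof}

\begin{example}[The Schatten classes]
Let $K$ be the unit ball of the Schatten $p$-norm on the real $m\times m$ matrices, so that $n=m^2$. Then
$$\ecc(K)\ge c\,n^{\frac12+\frac1{20}\left|\frac1p-\frac12\right|}.$$
\end{example}

\begin{proof}
The maps $A\mapsto UAV$, with $U$ and $V$ orthogonal, provide enough symmetries. By duality assume $p\le2$. Then $R(K)=1$ and $d\le m^{1/p-1/2}$. The Schatten $p$-norm is at least $m^{1/p-1}\|\cdot\|_*$, so Lemma~\ref{trace} gives $M(K)\ge cm^{1/p-1/2}$. The argument of Example~\ref{lp} now applies with $m^{1/p-1/2}$ in place of $d$.
\end{proof}

\end{document}
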